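\documentclass[12pt]{iopart}

\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Removing the nuclear-model dependence of missing energy in long-baseline neutrino-oscillation experiments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Long-baseline experiments rely on nuclear models to account for the energy of undetected particles, and errors of these models bias the extracted oscillation parameters. We show that this dependence can be removed. If the near detector registers particles independently, with known nonzero efficiencies, a weighted sum of its events is an exactly unbiased prediction of the far-detector spectrum for arbitrary nuclear dynamics. One beam suffices, the two detectors may differ, and the far one may be blind to neutrons. We bound the statistical cost in terms of the total energy of the particles that can be lost, independently of their number. At the first oscillation maximum, with neutrons carrying 20\% of the energy and detected with 20\% efficiency, the mean square of the weight estimating the oscillation probability is below 15. We extend the method to partial energy deposits, to signals that cannot be assigned to individual particles and to pile-up, obtaining a criterion that involves only the single-particle response. Particles that never leave a signal remain uncorrected.
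\end{abstract}

\section{Introduction}

The probability that a neutrino changes its flavor depends on the distance $L$ and the energy $E$ through the phases $\Delta m^2_{ij}L/2E$. In a long-baseline experiment the distance is known, but the energy has to be inferred from the products of an interaction with a nucleus. Some of these products, neutrons in particular, go unobserved. Their energy is added back with a Monte Carlo generator, and in this way a nuclear model enters the measurement of the mass splitting and of the Dirac phase $\delta_{CP}$.

The consequences were quantified by Ankowski and Mariani~\cite{AM}, building on~\cite{A15a,A15b}. In a setup similar to the Deep Underground Neutrino Experiment (DUNE), a missing energy underestimated by 20\% sizably biases $\delta_{CP}$. An underestimate of 30\% excludes the true value at 2--3$\sigma$. They noted that the far-to-near ratio, which cancels the cross section in reactor experiments, fails to do so here, and that nuclear and detector effects cannot be told apart in the data. They concluded that both test-beam exposures and accurate nuclear models are required. Errors that depend on the energy and the interaction channel, or differ between neutrinos and antineutrinos, were left for future work.

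Later studies have confirmed the problem. The sources of missing energy in argon were analyzed in~\cite{FL}. A bias of $\delta_{CP}$ was found to persist after a generator is tuned to near-detector data~\cite{CLM}. Plausible variations of final-state interactions were shown to reach or exceed the required accuracy of the energy scale, about 15~MeV for DUNE~\cite{DMM}; see also the review~\cite{review}.

Three remedies are being pursued. The PRISM technique~\cite{nuprism,NDCDR} combines several off-axis spectra to imitate the oscillated flux, and uses simulations to correct for the remaining mismatch and for differences between the detectors. Structure functions can be learned from the lepton kinematics, an approach so far validated by closure tests on toy cross sections~\cite{ML1,ML2}. Finally, neutrons can be observed in liquid argon~\cite{uboone,blips} and by time of flight~\cite{sfgd}, and a gaseous-argon near detector surrounded by a calorimeter has been proposed~\cite{ndgar}. Adding the observed neutrons to the reconstructed energy reduces the missing part, but the remainder still depends on the generator.

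In this article we show that partial detection is enough to remove the generator from this correction. Instead of assigning an energy to each near-detector event, we assign it a weight, which may be negative. The average of this weight over detector fluctuations equals the contribution of the true final state to the far-detector rate. As this holds for each final state separately, it holds for every nuclear model, including those whose errors depend on the energy, the channel and the beam mode. For all particles that can leave a signal, a calibration of the detectors is therefore sufficient.

Correcting for losses by weights is an old idea~\cite{HT}. It is used in photon counting~\cite{Kiss} and for cumulants in heavy-ion collisions~\cite{BK,LN}. The weight~\eref{eq:weight} and its uniqueness are known in the context of missing labels in machine learning~\cite{SB}, and we rederive them only for completeness. We also use standard properties of point processes~\cite{DVJ,Clark} and the orthogonal decomposition of Hoeffding~\cite{Hoeffding}. To our knowledge, the resulting near-to-far relation, the multiplicity-independent bounds~\eref{eq:bound} and~\eref{eq:Pbound}, and the criterion of \sref{sec:detector} are new. All results are analytic, and the quoted numbers are evaluations of the derived formulas.

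After stating the assumptions in \sref{sec:general}, we construct the far-detector prediction in \sref{sec:analysis}. In \sref{sec:nuclear} we bound its statistical cost for arbitrary nuclear dynamics, and in \sref{sec:detector} we consider more general detector responses and calibration errors. We summarize in \sref{sec:summary}.

\section{General remarks}\label{sec:general}

We consider charged-current events in which the vertex and the charged lepton are measured, and we suppress these in the notation. The rest of the final state is the list $x=(\xi_1,\dots,\xi_n)$ of emitted particles, each $\xi_i$ specifying a species and a momentum. De-excitation photons are included in the list.

The neutrino energy is a known function $E(x)$. Indeed, conservation of charge and baryon number identifies the residual nucleus, which is in its ground state, and four-momentum conservation then fixes the energy for a given beam direction. For variance estimates we use the calorimetric form adopted in~\cite{AM},
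\begin{equation}\label{eq:additive}
E(x)=E_\ell+\sum_i e_i ,
\end{equation}
where $E_\ell$ is the lepton energy. For a nucleon, $e_i=T_i+s$ is the kinetic energy plus a constant separation energy, and for other particles $e_i$ is the total energy. The absence of bias proved in \sref{sec:analysis} does not rely on~\eref{eq:additive}.

We make three assumptions.
\begin{enumerate}
\item The two detectors contain the same target nucleus. The ratios of the unoscillated far fluxes to the near flux of the detected flavor are known and bounded.
\item For a given vertex and final state, different particles produce their near-detector signals independently, according to known single-particle responses.
\item The probability $M_b(x)$ that the far detector places the final state $x$ in the bin $b$ is known.
\end{enumerate}
Independent particle responses are also the detector model of~\cite{AM}. The function $M_b$ is a property of the apparatus alone. It may describe kinematic or calorimetric reconstruction, and it need not depend on neutrons. We assume nothing about the cross section.

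Let $\rmd\Lambda(x)$ be the expected number of near-detector interactions of neutrinos of flavor $\beta$ leading to the final state $x$. It is the product of the exposure $\mathcal N_\mathrm{near}$, the flux $\Phi_\beta^\mathrm{near}$ and the exclusive cross section. The same cross section appears at the far site, so the expected far-detector rate is
\begin{equation}\label{eq:rate}
R_b=\int\rmd\Lambda(x)\,F_b(x),\qquad F_b(x)=\rho\big(E(x)\big)\,M_b(x),
\end{equation}
with
\begin{equation}\label{eq:rho}
\rho(E)=\frac{\mathcal N_\mathrm{far}\sum_\alpha\Phi_\alpha^\mathrm{far}(E)\,P(\nu_\alpha\rightarrow\nu_\beta)}{\mathcal N_\mathrm{near}\,\Phi_\beta^\mathrm{near}(E)} .
\end{equation}
Neutrinos and antineutrinos count as different flavors, which the near detector has to distinguish. For appearance, $\Lambda$ describes the intrinsic $\nu_e$ component of the beam. The ratio of the $\nu_e$ and $\nu_\mu$ cross sections then does not enter, its place being taken by a ratio of fluxes.

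All nuclear physics in~\eref{eq:rate} is contained in $\Lambda$, and $F_b$ is a known function. The difficulty is that $x$ is observed only in part, so that $F_b$ cannot be evaluated on the data.

\section{Oscillation analysis}\label{sec:analysis}

We begin with a near detector that either measures a particle, with probability $\epsilon_i=\epsilon(\xi_i)>0$, or loses it. Let $F$ be any bounded function of a list of particles. On lists that are not physical final states it may be defined arbitrarily. To an event with the detected list $D$ we assign the weight
\begin{equation}\label{eq:weight}
\hat F(D)=\sum_{S\subseteq D}F(S)\prod_{i\in S}\frac1{\epsilon_i}\prod_{i\in D\setminus S}\left(1-\frac1{\epsilon_i}\right).
\end{equation}
For example, if one neutron is seen and all other particles are detected with certainty, the weight is $F_0+(F_1-F_0)/\epsilon$, where $F_1$ and $F_0$ are evaluated with and without the neutron.

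Denote by $\av{\dots}$ the average over detector fluctuations at fixed $x$. For every final state,
\begin{equation}\label{eq:moments}
\av{\hat F}=F(x),\qquad
\av{|\hat F|^2}=\sum_{S\subseteq x}|\Delta_SF(x)|^2\prod_{i\in S}\frac{1-\epsilon_i}{\epsilon_i},
\end{equation}
where $\Delta_SF(x)=\sum_{S'\subseteq S}(-1)^{|S'|}F(x\setminus S')$.

To prove this, set $t_i=1/\epsilon_i$ if the particle $i$ is detected and $t_i=0$ otherwise. Then
\begin{equation}\label{eq:expansion}
\hat F=\sum_{S\subseteq x}F(S)\prod_{i\in S}t_i\prod_{i\in x\setminus S}(1-t_i)
=\sum_{S\subseteq x}\Delta_SF(x)\prod_{i\in S}(t_i-1).
\end{equation}
The first equality holds because a lost particle contributes a factor 0 if it belongs to $S$ and a factor 1 otherwise. The second is the expansion of a multilinear polynomial about $t_i=1$. The variables $t_i-1$ are independent, with zero means and variances $(1-\epsilon_i)/\epsilon_i$. The terms of the last sum are therefore orthogonal, and only the one with empty $S$ has a nonzero mean, which gives~\eref{eq:moments}.

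No other weight has the mean $F(x)$ for all lists. The difference of two such weights has zero mean and hence vanishes on the empty list. If it vanishes on lists shorter than $x$, its mean is $\prod_i\epsilon_i$ times its value on $x$, so it vanishes on $x$ too.

We now predict the far-detector rates by summing over the near-detector events,
\[
\hat R_b(\theta)=\sum_\mathrm{events}\hat F_b ,
\]
where the oscillation parameters $\theta$ enter through $\rho$. By~\eref{eq:rate} and~\eref{eq:moments}, \emph{the expectation value of $\hat R_b(\theta)$ equals $R_b(\theta)$ for every $\Lambda$}. This is the long-baseline counterpart of the far-to-near relation of reactor experiments. Fermi motion, two-body currents, pion absorption and intranuclear cascades change $\Lambda$, but they cannot bias the prediction.

Let $O_b$ be the observed far-detector counts. For any fixed coefficients $w_b$, consider
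\[
Q(\theta)=\sum_bw_b\big[O_b-\hat R_b(\theta)\big].
\]
Both event samples are Poisson processes, and they are independent. At the true parameters $Q$ therefore has zero mean and the variance
\begin{equation}\label{eq:variance}
\sigma_Q^2=\sum_bw_b^2R_b+\int\rmd\Lambda\av{\hat G^2},\qquad G=\sum_bw_bF_b .
\end{equation}
The choice $w_b=\partial\ln R_b/\partial\delta_{CP}$ makes $Q=0$ the usual likelihood equation for the Dirac phase, and likewise for the other parameters. A generator may be used to choose $w_b$. If it is wrong, some precision is lost, but the mean of $Q$ remains zero.

The first term in~\eref{eq:variance} is the ordinary statistical error, as the far-detector events are not unfolded. The whole cost of the method is the second term, which falls on the large near-detector sample. It is estimated without bias by the sum of the squared weights.

\section{Nuclear effects}\label{sec:nuclear}

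For the method to be useful, this cost has to be moderate whatever the nucleus does. Suppose that $n$ particles can be lost, each having an efficiency of at least $\epsilon$, and let $c=(1-\epsilon)/\epsilon$. Since $|\Delta_SF|\leq2^{|S|}\sup|F|$, equation~\eref{eq:moments} gives
\begin{equation}\label{eq:crude}
\av{|\hat F|^2}\leq(1+4c)^n\sup|F|^2 .
\end{equation}
The variance is thus always finite. This bound, however, grows exponentially with the multiplicity, which is large and poorly known for neutrons from argon. We now show that the multiplicity can be replaced by the energy.

Let $W$ be the sum of $e_i$ over the particles that can be lost, and let $E_0=E-W$. Take $F=f(E(x))$, and suppose that for some nonnegative random variable $Z$
\begin{equation}\label{eq:derivatives}
|f^{(m)}(E')|\leq\overline{Z^m}\qquad\textrm{for }E_0\leq E'\leq E,\quad m=0,1,2,\dots,
\end{equation}
where the bar denotes the average over $Z$. Then, for any number of particles and any sharing of $W$ among them,
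\begin{equation}\label{eq:bound}
\av{|\hat F|^2}\leq\overline{\exp(\tau Z)},\qquad\tau=\gamma\sqrt c\,W ,
\end{equation}
with $\gamma=\max_{z>0}z^{-1}\ln(1+z^2)<0.805$. The maximum is attained at $z_*\approx1.98$.

For the proof, note that $\Delta_SF$ is the integral of $f^{(|S|)}(E-\sum_{i\in S}e_i')$ over the box $0\leq e_i'\leq e_i$. Hence
\begin{equation}\label{eq:difference}
|\Delta_SF|\leq\overline{Z^{|S|}}\,\prod_{i\in S}e_i .
\end{equation}
We insert this in~\eref{eq:moments} and use $(\overline{Z^m})^2\leq\overline{Z^{2m}}$ and $1+z^2\leq\rme^{\gamma z}$, obtaining
\begin{equation}\label{eq:chain}
\av{|\hat F|^2}\leq\sum_S\overline{Z^{2|S|}}\prod_{i\in S}c\,e_i^2
=\overline{\prod_i\left(1+c\,e_i^2Z^2\right)}\leq\overline{\exp(\tau Z)} .
\end{equation}

The constant $\gamma$ cannot be lowered. For $f=\rme^{\rmi kE}$ we may take $Z=k$, while for equal efficiencies~\eref{eq:moments} gives exactly $\prod_i[1+4c\sin^2(ke_i/2)]$. If all $e_i=z_*/(k\sqrt c)$, the logarithm of this product divided by $\tau k$ tends to 1 as $\epsilon\rightarrow0$.

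Let us apply~\eref{eq:bound} to the oscillation probability $P$. Define $\varphi=\Delta m^2L/2$, with $\Delta m^2$ the largest mass splitting. For any channel, any mixing parameters and any matter profile, we claim that
\begin{equation}\label{eq:Pbound}
V(x)\equiv\av{\hat P^2}\leq\exp\left(\frac{\varphi}{E_0-\tau}-\frac{\varphi}{E_0}\right)\qquad\textrm{if }\tau<E_0 .
\end{equation}

To see this, write the propagation Hamiltonian as $rH$ plus the matter potential, with $r=1/E$. After a multiple of the identity is subtracted, $\|H\|L=\varphi/2$. The $j$th derivative of the evolution operator with respect to $r$ is $j!$ times a path-ordered integral of $j$ insertions of $-\rmi H$ between unitary operators. Its norm is therefore at most $(\varphi/2)^j$, and the Leibniz rule gives $|\partial_r^jP|\leq\varphi^j$. Now expand
\[
P(E'-t)=\sum_j\frac{\partial_r^jP}{j!}\left(\frac1{E'-t}-\frac1{E'}\right)^j .
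\]
The Taylor coefficients in $t$ of the bracket are nonnegative and decrease with $E'$. For $E'\geq E_0$, the coefficients of $P(E'-t)$ are thus bounded in modulus by those of $\exp[\varphi/(E_0-t)-\varphi/E_0]$. This function equals $\overline{\rme^{tZ}}$ when $Z$ is the sum of a Poisson number, with mean $\varphi/E_0$, of independent exponential variables with mean $1/E_0$. Condition~\eref{eq:derivatives} is satisfied, and~\eref{eq:Pbound} follows.

\begin{table}
\caption{\label{tab:cost}The bound~\eref{eq:Pbound}, rounded up, for neutrons that carry 20\% of the neutrino energy. It holds for any number of neutrons. The first and second oscillation maxima correspond to $\varphi/E=\pi$ and $3\pi$. The last row is derived in \sref{sec:detector}.}
\begin{indented}
\item[]\begin{tabular}{@{}lrrr}
\br
Neutron signal & Efficiency & First maximum & Second maximum\\
\mr
Full energy & 50\% & 2.7 & 20\\
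Full energy & 30\% & 5.8 & 190\\
Full energy & 20\% & 15 & 2800\\
Uniformly distributed fraction & 50\% & 6.9 & 320\\
\br
\end{tabular}
\end{indented}
\end{table}

\Tref{tab:cost} gives examples. At the first maximum and 20\% efficiency, $10^6$ events of this kind determine their mean oscillation probability with a standard deviation below 0.004. For a term $A\sin^2(\varphi/2E)$ with a small amplitude $A$, such as the leading vacuum term of the appearance probability, the bound is multiplied by $A^2$. For events with $\tau\geq E_0$, the bound~\eref{eq:crude} still applies.

To compare the two terms in~\eref{eq:variance}, take $\rho=\rho_0P$ with a constant $\rho_0$. Assume that the near detector loses only neutrons and that the far detector does not see them. Then $\hat G=\rho_0\hat P\sum_bw_bM_b$. As $\sum_bM_b\leq1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:inflation}
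\int\rmd\Lambda\av{\hat G^2}\leq\rho_0\sum_bw_b^2V_bR_b^0 .
\end{equation}
Here $R_b^0$ is the unoscillated far-detector rate, and $V_b$ is the average of $V(x)$ over the events contributing to it. The disappearance setup of~\cite{AM} has 1~kt at 1~km and 22.5~kt at 295~km, so that $\rho_0=2.6\times10^{-4}$. If $V_b\leq15$, the added variance is below 0.4\% of the Poisson variance of the unoscillated far sample.

These simplifications are not essential. Let the far-detector coefficient be a smooth function $w(E_\mathrm{rec})$ of the reconstructed energy, with $|w^{(m)}|\leq k^m$. Let each particle that the near detector can lose add to $E_\mathrm{rec}$ an independent amount between 0 and $e_i$. The Leibniz rule, applied before averaging over these amounts, gives~\eref{eq:difference} with $Z+k$ in place of $Z$. The bound~\eref{eq:Pbound} is then multiplied by $\rme^{k\tau}$. A flux ratio with similarly bounded derivatives is treated in the same way.

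\section{Detector effects}\label{sec:detector}

A real detector does not simply measure or lose a particle. A neutron deposits only a part of its energy, may do so in several places, and is difficult to associate with its vertex. We first solve two simple responses in closed form and then treat the general case.

Suppose that with a constant probability $\epsilon$ a neutron of kinetic energy $T$ leaves one deposit $y$, uniformly distributed between 0 and $T$, as in isotropic elastic scattering on a proton. Let $\partial$ denote the derivative with respect to the argument of $f$, so that $\rme^{y\partial}$ is a shift by $y$. We use the weight
\begin{equation}\label{eq:recoil}
\hat F=\prod_{\mathrm{deposits}\ j}\left(1+\frac{v_j}{\epsilon}\right)f(E_0),\qquad v_j=(1+y_j\partial)\,\rme^{(y_j+s)\partial}-1 ,
\end{equation}
which is a many-particle version of the differentiation of recoil spectra~\cite{Knoll}. Because
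\[
\frac1T\int_0^T\rmd y\,(1+y\partial)\,\rme^{y\partial}=\rme^{T\partial},
\]
the factor of the $i$th neutron, equal to 1 if it is lost, has the mean $\rme^{e_i\partial}$. Therefore $\av{\hat F}=f(E)$.

The bounds~\eref{eq:bound} and~\eref{eq:Pbound} hold for this weight with $c=4/(3\epsilon)$. To show it, split each factor into its mean and its fluctuation. As in~\eref{eq:expansion}, this produces orthogonal terms labeled by the set $S$ of fluctuating factors. Subtracting a mean is an orthogonal projection. The mean square of each term is thus at most that obtained by replacing every fluctuation with $v_i/\epsilon$ for a detected neutron and with zero for a lost one. For any function $g$,
\[
v\,g(E')=\int_0^{y+s}\rmd t\,g'(E'+t)+y\,g'(E'+y+s),
\]
so $v$ is a derivative followed by shifts between 0 and $T+s$, of total weight $2y+s$. By~\eref{eq:derivatives}, the mean square of the term $S$ is at most $(\overline{Z^{|S|}})^2$ times a factor
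\[
\frac1{\epsilon T}\int_0^T\rmd y\,(2y+s)^2=\frac{\frac43T^2+2Ts+s^2}{\epsilon}\leq\frac{4(T+s)^2}{3\epsilon}
\]
for each neutron in $S$. The rest of~\eref{eq:chain} is unchanged.

Next, consider a Gaussian resolution with the variance $a^2e$, like the stochastic term used for hadrons in~\cite{AM}, where $a=0.145~\mathrm{GeV}^{1/2}$. For the Fourier mode $f=\rme^{\rmi kE}$ and a constant efficiency $\epsilon$, assign to each measured energy $y$ the factor $1+(\rme^{\zeta y}-1)/\epsilon$, with $\zeta=(\sqrt{1+2\rmi a^2k}-1)/a^2$. Since $\zeta+a^2\zeta^2/2=\rmi k$, the Gaussian average of $\rme^{\zeta y}$ is $\rme^{\rmi ke}$, and the product of the factors is again unbiased.

We turn to the general case. Each particle now produces a random set of hits, of bounded size, and it is not known which hit comes from which particle. Background hits may be present too. They are independent of the event and have a known distribution, with all moments of their number finite. This includes pile-up, because the other interactions of a Poisson process are independent of the selected one~\cite{DVJ}.

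We take the sets of particle states $\xi$ and of hits $y$ to be compact, and an event to contain at most $n_\mathrm{max}$ particles. For a function $u$ of a hit, define
\begin{equation}\label{eq:K}
Ku(\xi)=\av{\sum_{y\ \mathrm{from}\ \xi}u(y)} .
\end{equation}
The operator $K$ describes the mean hit spectrum of a single particle, which is what a test beam measures. The following three statements hold.
\begin{enumerate}
\item[(a)] If $KB=1$ for some signed kernel $B$ of uniformly bounded total variation, then every bounded $F$ has an exactly unbiased weight of finite variance.
\item[(b)] Suppose that the response depends continuously on $\xi$, in the sense of weak convergence, and that \emph{different single-particle spectra always give different mean hit spectra}. Then for every continuous $F$ and every $\eta>0$ there is a weight of finite variance whose bias is at most $\eta$ for all final states.
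\item[(c)] If each particle leaves at most one hit, the italicized condition is also necessary for the conclusion of (b).
\end{enumerate}

For the proof, let $[u]$ be the sum of a function $u(y_1,\dots,y_m)$ over all ordered $m$-tuples of distinct hits. Let $\{g\}$ be the analogous sum of $g(\xi_1,\dots,\xi_m)$ over distinct particles. By inclusion and exclusion, any $F$ can be written as
\begin{equation}\label{eq:mobius}
F=\sum_{m=0}^{n_\mathrm{max}}\{g_m\},\qquad g_m(x')=\frac1{m!}\sum_{S\subseteq x'}(-1)^{m-|S|}F(S),
\end{equation}
where $x'$ is a list of $m$ particles.

Now classify the $m$-tuples of hits according to which entries come from the background and which share a parent. By independence, the mean contribution of a class with $j$ distinct parents has the form $\{h\}$, where $h$ is a bounded function of $j$ particles. This function is determined by $u$, the single-particle responses and the background. The only class with $j=m$ is the one in which each hit has its own parent. Hence
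\begin{equation}\label{eq:triangular}
\av{[u]}=\{K^{\otimes m}u\}+\sum_{j<m}\{h_j\}.
\end{equation}

To obtain (a), start from $m=n_\mathrm{max}$ and set $u_m=B^{\otimes m}g_m$. By~\eref{eq:triangular}, $F-\av{[u_m]}$ has the form~\eref{eq:mobius} with modified functions $g_j$ and with $j<m$. Repeat the step down to $m=0$, where only a constant is left. The weight $\sum_m[u_m]$ has the mean $F$. It is bounded by a polynomial in the number of hits, so its variance is finite.

For (b), the italicized condition says that no nonzero signed measure annihilates all the functions $Ku$ with continuous $u$. By the Hahn--Banach and Riesz theorems, these functions are dense among the continuous functions of $\xi$. Sums of their products are then dense among the continuous functions of $m$ particles, by the Stone--Weierstrass theorem. At each step we can therefore choose a continuous $u_m$ with $|K^{\otimes m}u_m-g_m|\leq\eta/(n_\mathrm{max}\,n_\mathrm{max}!)$. The functions $h_j$ are continuous, so the recursion proceeds as before. Each of the $n_\mathrm{max}$ steps leaves an error summed over at most $n_\mathrm{max}!$ tuples, and the total is at most $\eta$.

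For (c), let two different spectra $\mu_1$ and $\mu_2$ give the same mean hit spectrum. Form two samples of events with the same lepton and one other particle, distributed according to $\mu_1$ or $\mu_2$. Add events with the lepton alone so as to make the total rates equal. The two samples give identically distributed data. Yet they have different values of $\int\rmd\Lambda\sum_ig(\xi_i)$ for some continuous $g$, so no weight can estimate this quantity with an arbitrarily small bias in both. This completes the proof.

As an example of (a), consider an ideal time-of-flight detector in which a neutron gives a hit at its true momentum with a probability $\epsilon(\xi)$ bounded away from zero. Rescattered neutrons arrive late and give further hits at lower apparent energies, with a bounded density. Then $K$ is the multiplication by $\epsilon$ plus a Volterra operator. Its Neumann series converges, the $j$th term being bounded by $C^j/j!$ up to a constant factor, and provides $B$.

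As an example of (b), let a neutron deposit the fractions $\lambda_1,\lambda_2,\dots$ of its kinetic energy, with any joint distribution that is independent of $T$ and gives a nonzero visible energy. Then $K$ maps $y^j$ to $\av{\sum_l\lambda_l^j}T^j$, so its range contains all polynomials in $T$, and the criterion holds for energy spectra. In neither example do the hits have to be grouped into neutrons. We note that in (b) the variance may grow as $\eta$ decreases, and that we have obtained the explicit bound~\eref{eq:Pbound} only for the weights~\eref{eq:weight} and~\eref{eq:recoil}.

Finally, consider calibration errors. If the weight~\eref{eq:weight} is computed with incorrect efficiencies $\epsilon_i'$, the mean of $t_i$ becomes $r_i=\epsilon_i/\epsilon_i'$. A particle that never leaves a signal has $r_i=0$. Equation~\eref{eq:expansion} gives the bias exactly,
\begin{equation}\label{eq:bias}
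\av{\hat F}-F(x)=\sum_{S\neq\emptyset}\Delta_SF(x)\prod_{i\in S}(r_i-1).
\end{equation}
For $F=E$ it equals $\sum_i(r_i-1)e_i$. For a function obeying~\eref{eq:derivatives}, inequality~\eref{eq:difference} bounds its modulus by $\overline{\rme^{Zd}}-1$, where $d=\sum_i|r_i-1|e_i$. A relative error of the efficiency thus acts as the same relative error of the missing energy. For neutrons carrying 0.5~GeV, the 15-MeV target of~\cite{DMM} requires the efficiency to be known to 3\%.

The method has clear limits. The energy of particles below the near-detector thresholds still has to be modeled or bounded. If neutrons leave no signal at either site, as assumed in~\cite{AM}, the argument for (c) shows that weights of this kind cannot recover their energy. Overlapping tracks and nonlinear responses to their summed deposits~\cite{Lachner} violate the independence assumption. Errors of the flux ratios remain, and neutral-current and $\nu_\tau$ backgrounds are not covered. Whether a given detector attains the required calibration has to be established in test beams and dedicated simulations.

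\section{Summary}\label{sec:summary}

The bias caused by missing energy has been regarded as a reason why long-baseline experiments need an accurate nuclear model in addition to calibrated detectors. We have shown that, for all particles that can be detected independently with a known nonzero efficiency, the calibration alone suffices. Weighted near-detector events from one beam predict the far-detector spectrum without bias for any cross section and any final-state interactions. This is so in the disappearance and appearance channels, and for detectors of different designs with the same target.

The statistical cost is borne by the near detector. It is controlled by the energy of the particles that can be lost, regardless of their number, and it is moderate at the first oscillation maximum even for a 20\% efficiency. When signals are partial or cannot be associated with particles, the bias can still be made arbitrarily small, provided that the single-particle response distinguishes different spectra.

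These results favor a near detector with the far-detector target, low thresholds and some sensitivity to neutrons. Its neutron efficiency does not have to be high, but it has to be accurately known.

\end{document}
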